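\documentclass{article}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{amsthm}

\title{A Wecken theorem for finite covers in fixed point and
  coincidence theory on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\lift}{\widetilde}
\newcommand{\RT}{\text{\textit{RT}}}
\newcommand{\MF}{\text{\textit{MF}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Reid}{\mathcal{R}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Coin}{Coin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\usepackage{hyperref}

\begin{document}

\maketitle

\begin{abstract}
Wecken's theorem is false in dimension two. We show that it becomes
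true in a finite cover: every selfmap of a compact surface, and every
pair of maps between closed orientable surfaces, lifts to finite
covers on which the Nielsen number of every lift is attained. We also
show that the covers are often needed. On each compact surface with
boundary and negative Euler characteristic the non-Wecken maps have
positive lower density, and in large rank most maps have no Wecken
iterate beyond the first.
\end{abstract}

\section{Introduction}
The purpose of the Reidemeister trace is to count the fixed points
which no homotopy can remove. It is a formal sum of Reidemeister
classes, each weighted by the index of the corresponding fixed point
class. In \cite{stae09}, Staecker characterized it by five axioms and
constructed it for the coincidences of two maps $f,g:X\to Y$ between
orientable manifolds of equal dimension. The number of its nonzero
terms is the Nielsen number $N(f,g)$, a lower bound for the number of
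coincidences of any homotopic pair. When $g$ is the identity we write
$N(f)$, and we write $\MF(f)$ for the least number of fixed points in
the homotopy class of $f$. In high dimensions the trace is a complete
answer to the counting problem, by the work of Wecken \cite{weck42}
and Schirmer \cite{schi55}:

\begin{thm}\label{classical}
For selfmaps of a compact manifold of dimension at least $3$ we have
$\MF(f)=N(f)$. Any two maps $f,g$ between closed orientable manifolds
of the same dimension, at least $3$, are homotopic to maps with
exactly $N(f,g)$ coincidences.
\end{thm}

For surfaces, where Nielsen began the subject, this is false. Jiang
showed in \cite{jian84,jian85} that every compact surface of negative
Euler characteristic has a selfmap with $N(f)=0$ and $\MF(f)>0$. A
selfmap with $\MF(f)=N(f)$ is called \emph{Wecken}. The known positive
results in negative Euler characteristic concern special classes of
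maps, notably homeomorphisms \cite{jg93}; see \cite{brow99} for a
survey.

We prove a form of Theorem \ref{classical} which holds for all surface
maps. \emph{For every selfmap of a compact surface there is a finite
regular cover to which it lifts, and on which all of its lifts are
Wecken} (Theorem \ref{fixthm}). \emph{The corresponding statement
holds for every pair of maps between closed orientable surfaces}, and
also in the local theory (Theorem \ref{cointhm}). In particular the
trace of \cite{stae09} has an exact geometric meaning in dimension
two. It vanishes if and only if the coincidences of all lifts can be
removed in some finite cover, and the sum of the absolute values of
its coefficients is a normalized least number of coincidences (Theorem
\ref{normthm}).

We then ask how often a cover is needed. Brimley, Griisser, Miller and
Staecker \cite{bgms12} showed that the Wecken maps on a surface with
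boundary have positive lower density, and Kim and Staecker \cite{ks}
gave a lower bound which tends to $1$ with the rank of the fundamental
group. These bounds leave open whether the Wecken property is generic
on a fixed surface. We show that in negative Euler characteristic it
never is, and that it is not generic in covers of any bounded degree
(Theorem \ref{density}). For iterates the picture of \cite{ks} is
reversed: for a proportion of maps which tends to $1$ with the rank,
there is $c>0$ such that $\MF(f^k)\ge (1+c)N(f^k)$ and
$\MF(f^k)>N(f^k)$ for all $k\ge2$ (Theorem \ref{iterates}). We do not
obtain a formula for $\MF(f)$ on the surface itself; for the pair of
pants, an algorithm was given by Kelly \cite{kell87}.

Finite covers have been used before to compute Nielsen numbers, in the
averaging formulas of \cite{kll05}, and to tell Reidemeister classes
apart, most recently in \cite{kaya26}. Here they are used to construct
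homotopies. The idea of making a compact set embed in a finite cover
is familiar from Scott \cite{scot78}. For coincidences we need in
addition a simple case of strong approximation \cite{mvw84}, because
equalizers need not be finitely generated. Our lower bounds replace
the braid equations of \cite{jian84} by a linking argument on
Nielsen's circle at infinity \cite{niel27}, and they use cancellation
estimates of the kind introduced by Wagner \cite{wagn99}.

Section \ref{setting} contains the definitions and the basic
deformation lemma. We treat coincidence theory in Section \ref{coin}
and fixed point theory in Section \ref{fixpt}. The obstruction at
infinity is given in Section \ref{obstruction}, and it is applied to
random maps in Section \ref{random}.

\section{The Setting}\label{setting}
In this section and the next, $X$ and $Y$ are connected smooth
surfaces without boundary, not necessarily compact, and $f,g:X\to Y$
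are continuous maps whose coincidence set $\Coin(f,g)$ is compact. We
assume given an identification of the orientation sheaves of $TX$ and
$g^*TY$, so that the integer coincidence index is defined. This
includes the two cases considered in \cite{stae09}: both surfaces are
oriented, or $X=Y$ and $g=\id$. The local theory is the case where $X$
is a connected open subset of a larger surface, with Reidemeister
classes formed using the fundamental group of this subset.

Fix lifts $\lift f,\lift g:\lift X\to\lift Y$ to the universal covers,
with induced homomorphisms $\phi,\psi:\pi_1(X)\to\pi_1(Y)$ of the
groups of covering transformations. The set $\Reid[f,g]$ of
Reidemeister classes is the orbit set of the action
$\sigma\cdot\alpha=\psi(\sigma)\alpha\phi(\sigma)^{-1}$ of $\pi_1(X)$
on $\pi_1(Y)$. The \emph{coincidence class} belonging to $c=[\alpha]$
is the projection of $\Coin(\alpha\lift f,\lift g)$ to $X$. We write
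$\ind(c)$ for its index, and call $c$ \emph{essential} if
$\ind(c)\ne0$. By the Wecken Coincidence Trace Theorem of
\cite{stae09}, the Reidemeister trace is
\[ \RT(f,g)=\sum_{c\in\Reid[f,g]}\ind(c)\,c, \]
and we take this formula as the definition in general. The number
$N(f,g)$ of essential classes and the norm
\[ \|\RT(f,g)\|=\sum_c|\ind(c)| \]
do not depend on the chosen lifts.

A \emph{deformation} of $f$ is a homotopy which is constant outside a
compact set. Deformations preserve the trace. Thus after any
deformation there are at least $N(f,g)$ coincidences, and at least
$\|\RT(f,g)\|$ if all of them are isolated with index $\pm1$. We call
the pair $(f,g)$ \emph{Wecken} if $f$ can be deformed to have exactly
$N(f,g)$ coincidences with $g$.

If $X$ is closed and $Y=S^2$, every pair is Wecken. Indeed, there is
one class, with index $k=\deg f+\deg g$. If $k=0$, then $f$ is
homotopic to $-g$ by Hopf's degree theorem. Otherwise take a disc in
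$X$, and over it choose continuously varying coordinates on $S^2$ in
which $g(x)=0$ and $-g(x)=\infty$. The map which is $-g$ outside the
disc and $re^{i\theta}\mapsto re^{ik\theta}/(1-r)$ inside has a single
coincidence with $g$, of index $k$. It therefore has the degree of
$f$, and is homotopic to $f$.

From now on we assume that $Y$ is neither the sphere nor the
projective plane, and we give it a complete metric of constant
curvature $0$ or $-1$. Its injectivity radius is a continuous function
$\inj:Y\to(0,\infty]$. Let
\[ \E(f,g)=\{(x,v)\mid x\in X,\ v\in T_{g(x)}Y,\ \exp v=f(x)\}. \]
This is a small model for the path space used in \cite{kosc06}. Any
two points of $\lift Y$ are joined by a unique geodesic. Sending
$(\lift x,\alpha)$ to the projected initial vector of the geodesic
from $\lift g(\lift x)$ to $\alpha\lift f(\lift x)$ therefore
identifies $\E(f,g)$ with $(\lift X\times\pi_1(Y))/\pi_1(X)$. Hence
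$\E(f,g)$ is a covering space of $X$ with one component $\E_c$ for
each $c\in\Reid[f,g]$. For $c=[\alpha]$, the fundamental group of
$\E_c$ is the equalizer
\[ E_c=\{\sigma\in\pi_1(X)\mid
   \psi(\sigma)=\alpha\phi(\sigma)\alpha^{-1}\}. \]
We fix one representative $\alpha$ for each class.

The assignment $(x,v)\mapsto v$ is a section of the pullback of
$g^*TY$ to $\E(f,g)$. Its zeros in $\E_c$ project homeomorphically
onto the coincidence class of $c$. Near a coincidence, $v$ is obtained
in local coordinates from $f(x)-g(x)$ by a matrix close to the
identity. So the total index of the zeros in $\E_c$ is $\ind(c)$.

Call a point $(x,v)$ \emph{short} if $|v|<\inj(g(x))$. The short
points project homeomorphically onto the open set
\[ \Omega(f,g)=\{x\in X\mid \dist(f(x),g(x))<\inj(g(x))\}. \]
In particular each component of $\Omega(f,g)$ meets at most one
coincidence class. Only finitely many components meet $\Coin(f,g)$,
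and they meet it in compact sets. Inside a component we can follow
Hopf's method for vector fields.

\begin{lem}\label{hopf}
Let $W$ be a component of $\Omega(f,g)$, and let $k_1,\dots,k_r$, with
$r\ge0$, be nonzero integers whose sum is $\ind(f,g,W)$. There is a
deformation of $f$ supported in $W$ after which the coincidences in
$W$ are $r$ points with indices $k_1,\dots,k_r$.
\end{lem}
\begin{proof}
On $W$ write $f(x)=\exp s(x)$, where $(x,s(x))$ is short. Choose a
compact connected subsurface $K\subset W$ whose interior contains the
zeros of $s$. On $r$ disjoint discs in the interior of $K$ choose
sections of $g^*TY$, each with a single zero, of indices
$k_1,\dots,k_r$. Let $K_0$ be the complement of the open discs in
$K$. These sections and $s|_{\partial K}$ give a nowhere zero section
over $\partial K_0$. The only obstruction to extending it to a nowhere
zero section over $K_0$ lies in $H^2(K_0,\partial K_0)$, with
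coefficients in the orientation sheaf. This group is $\Z$, and the
obstruction is $\ind(f,g,W)-\sum k_i=0$. We obtain a section $s_1$
over $W$ which has the desired zeros and equals $s$ outside the
interior of $K$.

Choose $0<\theta<1$ with $|s(x)|\le\theta\inj(g(x))$ on $K$. At points
of $K$ where $s_1$ exceeds this bound, rescale it to have length
$\theta\inj(g(x))$. This changes neither its zeros nor its values on
$\partial K$. Now let $f_t=\exp((1-t)s+ts_1)$ on $W$, and $f_t=f$
elsewhere. Since $s_1$ is shorter than the injectivity radius,
$f_1(x)=g(x)$ at a point of $W$ exactly when $s_1(x)=0$.
\end{proof}

\begin{prop}\label{criterion}
Suppose that each essential coincidence class is contained in one
component of $\Omega(f,g)$, and that all other components have index
zero. Then $(f,g)$ is Wecken. This applies in particular if every
coincidence class is contained in one component.
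\end{prop}
\begin{proof}
Apply Lemma \ref{hopf} to the components which meet $\Coin(f,g)$, with
$r=1$ for those containing an essential class and $r=0$ for the rest.
\end{proof}

\section{Finite covers}\label{coin}
Throughout, $\Gamma$ denotes a normal subgroup of finite index in
$\pi_1(Y)$. Put
\[ \Lambda=\phi^{-1}(\Gamma)\cap\psi^{-1}(\Gamma),\qquad
   X_\Gamma=\lift X/\Lambda,\qquad Y_\Gamma=\lift Y/\Gamma. \]
These are finite regular covers, and each of $f$ and $g$ has
$[\pi_1(Y):\Gamma]$ lifts $X_\Gamma\to Y_\Gamma$. Let $g'$ be the lift
induced by $\lift g$, and let $f'$ range over all lifts of $f$. Every
pair of lifts is obtained from some $(f',g')$ by composing both maps
with a covering transformation, so it is enough to consider these
pairs.

\begin{lem}\label{pullback}
The natural projection
\[ \kappa:\coprod_{f'}\E(f',g')\to\E(f,g) \]
is the pullback of the covering $X_\Gamma\to X$. Consequently
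\[ \sum_{f'}\|\RT(f',g')\|=[\pi_1(X):\Lambda]\,\|\RT(f,g)\| \]
and
\[ \sum_{f'}N(f',g')=\sum_{c\text{ essential}}[\pi_1(X):E_c\Lambda]. \]
\end{lem}
\begin{proof}
Take $(x,v)\in\E(f,g)$ and a point $x'\in X_\Gamma$ over $x$, and lift
$v$ to a vector $v'$ at $g'(x')$. Then $\exp v'$ lies over $f(x)$, so
it equals $f'(x')$ for exactly one $f'$. This proves the first
statement. There are $[\pi_1(X):E_c\Lambda]$ components over $\E_c$,
and their degrees add up to $[\pi_1(X):\Lambda]$. The total index of
the zeros of a section is a relative Euler number, so a component of
degree $m$ has index $m\ind(c)$. Both formulas follow.
\end{proof}

The map $\kappa$ preserves the length of $v$, while the injectivity
radius grows in covers.

\begin{lem}\label{radius}
For every compact $K\subset Y$ and $R\ge0$ there is a finite set
$S\subset\pi_1(Y)\setminus\{1\}$ such that, whenever
$\Gamma\cap S=\emptyset$, the injectivity radius of $Y_\Gamma$ exceeds
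$R$ at all points over $K$. In particular, for every compact
$J\subset\E(f,g)$ there is such a set $S$ for which all points of
$\kappa^{-1}(J)$ are short.
\end{lem}
\begin{proof}
Choose a compact $\lift K\subset\lift Y$ which projects onto $K$, and
let $S$ consist of the nontrivial covering transformations that move
some point of $\lift K$ by at most $2R$. This set is finite. If the
normal subgroup $\Gamma$ misses $S$, it misses all conjugates of $S$,
so its nontrivial elements move every point over $K$ by more than
$2R$. For the last statement take $K=\{g(x)\mid(x,v)\in J\}$ and
$R=\max_J|v|$.
\end{proof}

Our first result concerns coincidences of index $\pm1$, and holds in
every sufficiently deep cover.

\begin{thm}\label{normthm}
There is a finite set $S\subset\pi_1(Y)\setminus\{1\}$ such that, if
$\Gamma\cap S=\emptyset$, then each lift $f'$ can be deformed to have
exactly $\|\RT(f',g')\|$ coincidences with $g'$, all of index
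$\pm1$. Summed over all lifts, this least possible number is
$[\pi_1(X):\Lambda]\,\|\RT(f,g)\|$.
\end{thm}
\begin{proof}
Only finitely many $\E_c$ contain zeros. In each of these choose a
compact connected subsurface $J_c$ whose interior contains all the
zeros, and apply Lemma \ref{radius} to $J=\bigcup J_c$. Each component
of $\kappa^{-1}(J_c)$ is a finite cover of $J_c$, so its index is a
positive multiple of $\ind(c)$.

Identify $\Omega(f',g')$ with the set of short points of $\E(f',g')$,
and let $W$ be a component which contains a coincidence. It lies over
a single $\E_c$. Since the points of $\kappa^{-1}(J_c)$ are short, $W$
contains every component of $\kappa^{-1}(J_c)$ that it meets, and
these contain all the zeros in $W$. Thus
\begin{equation}\label{multiple}
\ind(f',g',W)\text{ is a positive multiple of }\ind(c).
\end{equation}
It follows that no cancellation occurs among the indices of those $W$
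which meet one coincidence class of $(f',g')$. Hence
$\sum_W|\ind(f',g',W)|=\|\RT(f',g')\|$. Now apply Lemma \ref{hopf} in
each $W$, with all $k_i$ equal to the sign of its index. The last
statement is Lemma \ref{pullback}.
\end{proof}

\begin{cor}
The trace $\RT(f,g)$ is zero if and only if there is some $\Gamma$ for
which every lift $f'$ can be deformed to have no coincidence with
$g'$.
\end{cor}
\begin{proof}
Fundamental groups of surfaces are residually finite, so some $\Gamma$
misses the set $S$ of Theorem \ref{normthm}. The converse follows from
Lemma \ref{pullback}.
\end{proof}

To attain the Nielsen number we must also gather each essential class
of $(f',g')$ into one component of $\Omega(f',g')$. This depends on
the equalizers.

\begin{prop}\label{gather}
For each essential class $c$ let $H_c$ be a finitely generated
subgroup of $E_c$. There is a finite set
$S\subset\pi_1(Y)\setminus\{1\}$ with the following property. If
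$\Gamma\cap S=\emptyset$ and
\begin{equation}\label{sameimage}
\psi(H_c)\Gamma=\psi(E_c)\Gamma\quad\text{for all essential }c,
\end{equation}
then all the pairs $(f',g')$ are Wecken.
\end{prop}
\begin{proof}
Choose the $J_c$ and $S$ as in the proof of Theorem \ref{normthm}, but
for essential $c$ take $J_c$ large enough to contain the base point of
$\E_c$ and loops representing generators of $H_c$.

For $\sigma\in E_c$ the elements $\phi(\sigma)$ and $\psi(\sigma)$ are
conjugate, so $E_c\cap\Lambda=E_c\cap\psi^{-1}(\Gamma)$. Thus
\eqref{sameimage} says that $H_c$ and $E_c$ have the same image in
$\pi_1(X)/\Lambda$. This group is the fiber of $\kappa$ over the base
point, and loops act on it by translation. Therefore $\pi_1(J_c)$ and
$\pi_1(\E_c)$ have the same orbits in the fiber, which means that each
component of $\kappa^{-1}(\E_c)$ contains exactly one component of
$\kappa^{-1}(J_c)$.

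So every essential class of $(f',g')$ lies in a connected set of short
points. The remaining components of $\Omega(f',g')$ which contain
coincidences lie over inessential classes, and have index zero by
\eqref{multiple}. Proposition \ref{criterion} applies.
\end{proof}

We cannot always take $H_c=E_c$. For instance, if $g$ is constant then
$E_c=\ker\phi$, which is often infinitely generated. Since $S$ depends
on $H_c$, neither can we choose $H_c$ after $\Gamma$. We need a single
finitely generated subgroup for which \eqref{sameimage} holds in
arbitrarily deep covers, and congruence covers provide one.

If $Y$ is orientable and $\pi_1(Y)$ is nonabelian, there is an
injective homomorphism $\rho:\pi_1(Y)\to\SL_2(\Z[1/m])$ for some
$m\ge1$. For noncompact $Y$ the group is countable and free, and embeds
in $\SL_2(\Z)$. For closed $Y$ it is finitely generated and embeds in
$\SL_2(\mathbb Q)$ by \cite{take71}. For a prime $p$ not dividing $m$,
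let $\Gamma_p$ be the kernel of the reduction of $\rho$ modulo
$p$. Any nontrivial element lies in only finitely many of the
$\Gamma_p$.

\begin{thm}[Virtual Wecken Coincidence Theorem]\label{cointhm}
If $Y$ is orientable, there is some $\Gamma$ for which all the pairs
$(f',g')$ are Wecken. If $\pi_1(Y)$ is nonabelian, we may take
$\Gamma=\Gamma_p$ for all but finitely many primes $p$.
\end{thm}
\begin{proof}
If $\psi(E_c)$ is finitely generated, choose a finitely generated
$H_c$ which maps onto it. Then \eqref{sameimage} holds at $c$ for
every $\Gamma$. When $\pi_1(Y)$ is abelian it is a subgroup of $\Z^2$,
so this applies to all $c$, and Proposition \ref{gather} and residual
finiteness finish the proof.

Now let $\pi_1(Y)$ be nonabelian. Its abelian subgroups are cyclic,
and any two noncommuting elements generate a free group of rank
two. If $\psi(E_c)$ is not finitely generated, choose noncommuting
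$a,b\in\psi(E_c)$, and let $H_c$ be generated by one preimage of each
in $E_c$. With $x=a^{60}$ and $y=b^{60}$, the element
\[ z=\big[[x,y],[x,y^{-1}]\big]^2 \]
is nontrivial, since $x$ and $y$ generate a free group in which
$[x,y]$ and $[x,y^{-1}]$ do not commute.

Let $p\ge5$ be a prime for which $\Gamma_p$ is defined and does not
contain $z$. By Dickson's classification \cite[II.8.27]{hupp67}, a
proper subgroup of $\PSL_2(\F_p)$ is metabelian or is isomorphic to
$A_4$, $S_4$ or $A_5$. The last three groups have exponent dividing
$60$. So if the images of $a$ and $b$ lay in a proper subgroup, the
double commutator above would reduce to $\pm I$ and $z$ would reduce to
$I$. Hence $a$ and $b$ generate $\PSL_2(\F_p)$. They also generate
$\SL_2(\F_p)$, which is perfect and so has no subgroup of index
two. Thus $\psi(H_c)\Gamma_p=\pi_1(Y)$, and \eqref{sameimage} holds
at $c$.

There are finitely many essential classes, and the groups $H_c$ do not
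depend on $p$. For all but finitely many $p$, the group $\Gamma_p$
misses both the elements $z$ and the set $S$ of Proposition
\ref{gather}, and that proposition gives the result.
\end{proof}

\section{Finite covers in fixed point theory}\label{fixpt}
For selfmaps we want the same cover in the domain and the range, so
$\Gamma$ must be invariant under $\phi$. Congruence subgroups need not
be. On the other hand the equalizers are now finitely generated, and
we obtain a result for all sufficiently deep covers, with no
assumption on orientability or on the boundary.

Let $M$ be a compact connected surface with fundamental group $\pi$,
and let $f:M\to M$ induce $\phi$. We call a normal subgroup $\Gamma$
of finite index \emph{invariant} if $\phi(\Gamma)\subset\Gamma$. This
is exactly the condition for $f$ to lift to a selfmap of
$M_\Gamma=\lift M/\Gamma$, and there are then $[\pi:\Gamma]$ lifts.

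For each finite $S\subset\pi\setminus\{1\}$ there is a $\Gamma$ which
misses $S$ and is invariant under all endomorphisms. To see this, take
a finite quotient $Q$ of $\pi$ in which all elements of $S$ are
nontrivial, and intersect the kernels of the finitely many
homomorphisms $\pi\to Q$.

\begin{thm}[Virtual Wecken Theorem]\label{fixthm}
Let $f$ be a selfmap of a compact connected surface $M$. There is a
finite set $S\subset\pi\setminus\{1\}$ such that, for every invariant
$\Gamma$ missing $S$, every lift $f':M_\Gamma\to M_\Gamma$ of $f$
satisfies
\[ \MF(f')=N(f'). \]
\end{thm}
\begin{proof}
If $M$ is the sphere or the projective plane, take
$S=\pi\setminus\{1\}$. Then $M_\Gamma=S^2$, which was treated in
Section \ref{setting}.

Otherwise, change $f$ by a homotopy so that its image lies in the
interior of $M$; this changes the lifts only by homotopies. Let $X=Y$
be the interior of $M$ and let $g=\id$. The fixed point set is
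compact, and for invariant $\Gamma$ we have $\Lambda=\Gamma$ and
$g'=\id$. The group $E_{[\alpha]}$ is the fixed subgroup of the
endomorphism $\sigma\mapsto\alpha\phi(\sigma)\alpha^{-1}$ of $\pi$.
Fixed subgroups of endomorphisms are finitely generated, by
\cite{gt86} for free groups of finite rank and by \cite{jwz11} for the
groups of closed hyperbolic surfaces. For the torus and the Klein
bottle all subgroups are finitely generated.

Thus Proposition \ref{gather} applies with $H_c=E_c$, and
\eqref{sameimage} holds trivially. The resulting deformations have
compact support in the interior of $M_\Gamma$, so they extend to
$M_\Gamma$ with no fixed points on the boundary.
\end{proof}

Combining this with Lemma \ref{pullback}, for aspherical $M$ and
$\Gamma$ as in the theorem we have
\[ \frac1{[\pi:\Gamma]}\sum_{f'}\MF(f')
   =\sum_{c\text{ essential}}\frac1{[E_c:E_c\cap\Gamma]}. \]
In particular, when the essential classes have trivial fixed
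subgroups, $N(f)$ is the average of the numbers $\MF(f')$, whether or
not $f$ is Wecken.

\section{An obstruction at infinity}\label{obstruction}
To see that covers are needed we require an obstruction beyond the
Reidemeister trace. Ours involves two Reidemeister classes at once.

We use the Klein model of the hyperbolic plane, together with its
circle at infinity, so that the geodesic segment $[x,y]$ is a
Euclidean segment. Let $\gamma$ be a translation or a glide reflection
with attracting point $\gamma_+$ and repelling point $\gamma_-$. Let
$D$ be a $\gamma$-invariant compact convex subset of the closed disc,
with nonempty interior.

\begin{lem}\label{linking}
Let $F:D\to D$ be continuous. Suppose that $F$ has exactly one fixed
point $\xi_1$, that $\gamma F$ has exactly one fixed point $\xi_2$,
and that $\xi_1,\xi_2,\gamma_+,\gamma_-$ are distinct points of the
circle at infinity. Then $\{\xi_1,\gamma_-\}$ does not separate
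$\xi_2$ from $\gamma_+$ on this circle.
\end{lem}
\begin{proof}
Consider the selfmaps $(1-t)F+t\gamma^{-1}$ of $D$. By a theorem of
Browder \cite{brow60}, the fixed point set in $D\times[0,1]$ of any
homotopy of selfmaps of $D$ has a component which meets both
$D\times\{0\}$ and $D\times\{1\}$. Let $Z_1\subset D$ be the
projection of such a component. It is compact and connected, it
contains $\xi_1$ and one of $\gamma_\pm$, and
\begin{equation}\label{between}
x\in[F(x),\gamma^{-1}x]\quad\text{for all }x\in Z_1.
\end{equation}

We claim that $\gamma_+\notin Z_1$. Pass to the upper half plane with
$\gamma_+=\infty$ and $\gamma_-=0$, so that $|\gamma^{-1}x|<|x|$ for
$x\ne0,\infty$. The modulus is monotone along every geodesic, so
\eqref{between} gives $|F(x)|\ge|x|$ for such $x$ in $Z_1$. But
$F(\infty)\ne\infty$, so $|F(x)|$ is bounded for $x$ near
$\infty$. Hence some neighborhood of $\gamma_+$ contains no point of
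$Z_1\setminus\{\gamma_+\}$. Since $Z_1$ is connected and contains
$\xi_1$, the claim follows. Thus $Z_1$ joins $\xi_1$ to $\gamma_-$.

The same argument with $(\gamma F,\gamma^{-1})$ in place of
$(F,\gamma)$ gives a compact connected set $Z_2$ which contains
$\xi_2$ and $\gamma_+$ but not $\gamma_-$. Its points satisfy
$x\in[\gamma F(x),\gamma x]$, that is, $\gamma^{-1}x\in[F(x),x]$.
Together with \eqref{between} this would force $x=\gamma^{-1}x$, and
so $x=\gamma_\pm$. Therefore $Z_1$ and $Z_2$ are disjoint. They have
disjoint path connected neighborhoods in the closed disc $D$, and two
disjoint paths in a disc cannot join pairs of boundary points which
separate each other.
\end{proof}

For the rest of the paper, $M$ is a compact connected surface with
nonempty boundary and $\chi(M)<0$, orientable or not. We present it as
a disc with $n\ge2$ bands. It deformation retracts to a rose $G$ in
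its interior, and $\pi$ is free on the petals $a_1,\dots,a_n$. The
letters of $\A=\{a_1^{\pm1},\dots,a_n^{\pm1}\}$ correspond to the
directions at the vertex of $G$, and the disc orders them cyclically.

Give $M$ a hyperbolic metric with geodesic boundary. Then $\lift M$ is
a convex subset of the hyperbolic plane, containing the Cayley tree
$T=\lift G$. Its points at infinity are the infinite reduced words.
Infinite words with distinct first letters lie on the circle in the
cyclic order of those letters.

For an endomorphism $\Phi$ of $\pi$, let $f_\Phi:M\to M$ be the
retraction onto $G$ followed by the map which sends each petal $a_i$
at constant speed along the reduced word $\Phi(a_i)$. Every selfmap of
$M$ is homotopic to one of these. The fixed points, classes and
indices of $f_\Phi$ are those of its restriction to $G$. We also write
$\Phi$ for the lift of this restriction to $T$ which fixes the vertex
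$1$.

Let $m(\Phi)$ be the least length of the words $\Phi(d)$ for
$d\in\A$, and let $C(\Phi)$ be the greatest length of a common prefix
of $\Phi(d)$ and $\Phi(d')$ for $d\ne d'$. If $m(\Phi)>2C(\Phi)$, then
when $\Phi$ is applied letter by letter to a reduced word, at most
$C(\Phi)$ letters cancel from each end of each factor.

Fix four distinct letters $d_1,d_2,d_3,d_4$ in this cyclic order and
an integer $j\ge1$, and put
\[ u=(d_4d_1^{-1})^j,\qquad w=d_2^{-1}u\,d_3. \]
Both words are reduced, and $u$ is cyclically reduced. We call a
possibly empty word $P$ a \emph{marked prefix} for $\Phi$ if $Pw$ is
reduced and:
\begin{itemize}
\item $\Phi(d_1)$ and $\Phi(d_3)$ begin with $Pw$, while $\Phi(d_2)$
  and $\Phi(d_4)$ do not;
\item for $d\in\A$, if $\Phi(d)$ begins with $Pd_2^{-1}$ then it
  begins with $Pw$.
\end{itemize}

\begin{prop}\label{marked}
Suppose that $m(\Phi)\ge5C(\Phi)$ and that $\Phi$ has $\nu\ge1$ marked
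prefixes. Then
\[ \MF(f_\Phi)\ge N(f_\Phi)+\nu. \]
Moreover, for every invariant $\Gamma$ which contains $u$, some lift
of $f_\Phi$ to $M_\Gamma$ is not Wecken.
\end{prop}
\begin{proof}
Write $C=C(\Phi)$. Let $P$ be a marked prefix, so that
$4\le|Pw|\le C$, and put
\[ P_1=Pd_2^{-1},\qquad P_2=P_1u,\qquad \tau_i=P_i^{-1}\Phi. \]
The $\tau_i$ are lifts of $f_\Phi|_G$, and $\tau_2=\gamma\tau_1$ with
$\gamma=u^{-1}$. If two finite or infinite reduced words begin with
the same word $\sigma\ne1$, their images under $\Phi$ have a common
prefix of length at least $3C|\sigma|$. If a reduced word begins with
the letter $d$, its image begins with the first $4C$ letters of
$\Phi(d)$. Let $B$ be the set of letters $d$ for which $\Phi(d)$
begins with $Pw$.

\emph{Fixed points at infinity.} Let $\xi$ be an infinite word with
first letter $d$. If $d\in B$, then $\Phi(\xi)$ begins with $Pw$. If
not, then $\Phi(\xi)$ begins with neither $P_1$ nor $P_2$, and
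$\tau_i(\xi)$ begins with the inverse of the last letter of $P_i$. So
the first letter of $\tau_i(\xi)$ is as follows:
\[ \begin{array}{c|cc}
   & d\in B & d\notin B\\ \hline
   \tau_1 & d_4 & d_2\\
   \tau_2 & d_3 & d_1
   \end{array} \]
Now $B$ contains $d_1,d_3$ and not $d_2,d_4$. Hence any infinite word
fixed by $\tau_1$ begins with $d_2$, and $\tau_1$ maps the set of such
words to itself. The same holds for $\tau_2$ and $d_3$. On these sets
the maps are contractions, because words agreeing in their first
$k\ge1$ letters have images agreeing in at least $3Ck-C>k$ letters.
Thus $\tau_i$ fixes exactly one infinite word $\xi_i$.

The words $\xi_1$, $\gamma_-=u^\infty$, $\xi_2$ and
$\gamma_+=u^{-\infty}$ begin with $d_2$, $d_4$, $d_3$ and $d_1$
respectively. So they are distinct, and $\{\xi_1,\gamma_-\}$ separates
$\xi_2$ from $\gamma_+$.

\emph{Fixed points in the tree.} Write $|x|$ for the distance from $1$
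to $x\in T$. If $x$ lies on an edge from $\sigma\ne1$ to a reduced
word $\sigma d$, then
\[ |\tau_i(x)|\ge3C|\sigma|-C>|\sigma|+1\ge|x|. \]
Also $\tau_i(1)\ne1$. So any fixed point is interior to an edge
$[1,d]$. If $d\notin B$, the image of this edge is an edge path which
misses the vertex $1$, and there is no fixed point. If $d\in B$, its
image under $\tau_1$ enters $1$ from $d_2$ and leaves towards $d_4$,
and again there is no fixed point. Its image under $\tau_2$ enters $1$
from $d_1$ and leaves towards $d_3$. This gives one fixed point of
index $+1$ in $[1,d_1]$, one of index $-1$ in $[1,d_3]$, and no
others.

Thus the fixed point class of $\tau_1$ is empty and that of $\tau_2$
has index zero. If $u\in\Gamma$, then $\tau_1$ and $\tau_2$ determine
the same lift $f'$ of $f_\Phi$ to $M_\Gamma$, and for the same reason
they give inessential classes of $f'$.

\emph{The obstruction.} Let $h$ be homotopic to $f'$. Lifting the
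homotopy, we obtain lifts $F$ and $\gamma F$ of $h$ to $\lift M$ which
correspond to $\tau_1$ and $\tau_2$. The map $\tau_1$ is a
quasi-isometric embedding of $T$, and $F$ is at bounded distance from
its composite with the retraction onto $T$. So $F$ extends
continuously to the closure $D$ of $\lift M$, and agrees with $\tau_1$
at infinity. By Lemma \ref{linking}, either $F$ or $\gamma F$ has a
fixed point in $\lift M$. Hence $h$ has a fixed point in one of the
two inessential classes, and $f'$ is not Wecken.

Finally take $\Gamma=\pi$. Each marked prefix forces a fixed point in
one of two inessential classes, and it remains to check that these
$2\nu$ classes are distinct. The $2\nu$ words $P_1,P_2$ are distinct
and have length at most $C$. If two of them, $Q\ne Q'$, gave the same
class, then $\Phi(\sigma)=Q'\sigma Q^{-1}$ for some $\sigma\ne1$. This
would give $3C|\sigma|\le|\sigma|+2C$, which is impossible.
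\end{proof}

The argument also shows that the degree of the cover in Theorem
\ref{fixthm} cannot be bounded on closed surfaces.

\begin{cor}
Let $\Sigma$ be a closed orientable surface of genus at least $2$. For
each $b\ge1$ there is a selfmap $f$ of $\Sigma$ such that, for every
invariant $\Gamma$ of index at most $b$, some lift of $f$ to
$\Sigma_\Gamma$ is not Wecken.
\end{cor}
\begin{proof}
Give $\Sigma$ a hyperbolic metric, and let $M\subset\Sigma$ be a
one-holed torus with geodesic boundary. There is a retraction
$\Sigma\to M$, obtained by collapsing all but one of the other handles
and folding. Take $j=b!$, so that $u$ lies in every $\Gamma$ of index
at most $b$. Choose $\Phi$ with $m(\Phi)\ge5C(\Phi)$ for which the
empty word is marked. This can be done by prescribing distinct
prefixes of a fixed length for the words $\Phi(d)$ and making the
words long. Let $f$ be the retraction followed by $f_\Phi$.

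The two lifts of $f$ which extend $\tau_1$ and $\tau_2$ have image in
$T$, so they have the fixed points and indices found above. They
determine one lift $f'$ to $\Sigma_\Gamma$. If $h$ is homotopic to
$f'$, the corresponding lift $F$ has image in a bounded neighborhood
of $\lift M$. The closure $D$ of this neighborhood is convex and
$\gamma$-invariant, and has the same points at infinity as $\lift M$.
As before, $F$ defines a continuous selfmap of $D$ which agrees with
$\tau_1$ at infinity, and Lemma \ref{linking} gives a fixed point of
$h$ in an inessential class.
\end{proof}

\section{Density}\label{random}
Following \cite{bgms12}, choose an endomorphism $\phi$ of $\pi$ at
random by taking $\phi(a_1),\dots,\phi(a_n)$ independently and
uniformly among the reduced words of length at most $L$. The
\emph{lower density} of a property is the lower limit of its
probability as $L\to\infty$. The property is \emph{generic} if this is
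$1$. We need the following standard facts.

\begin{lem}\label{words}
For fixed $h$, the prefixes of length $h$ of the $2n$ words $\phi(d)$,
$d\in\A$, are asymptotically independent and uniformly distributed.
Moreover the following properties are generic:
\begin{itemize}
\item $m(\phi)\ge L/2$ and $C(\phi)\le\log L$;
\item every subword of length $\lceil\sqrt L\rceil$ of any $\phi(d)$
  contains all reduced words of length $4$.
\end{itemize}
\end{lem}
\begin{proof}
The words shorter than $L/2$ form an exponentially small proportion.
Given its length, each $\phi(a_i)$ is a trajectory of the
non-backtracking Markov chain on $\A$, started from its uniform
stationary distribution. For $n\ge2$ this chain is irreducible and
aperiodic, so the two ends of a long trajectory are asymptotically
independent. This proves the first statement. It follows that the
limiting probability of $C(\phi)\ge h$ is at most
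$\binom{2n}{2}(2n-1)^{-h}$, and so $C(\phi)\le\log L$ is generic.

Whatever letters precede it, a block of $5$ letters ends in a given
reduced word of length $4$ with probability bounded below by a
positive constant. So a given subword of length $\lceil\sqrt L\rceil$
omits that word with probability exponentially small in $\sqrt L$, and
there are at most $2nL$ subwords to consider.
\end{proof}

\begin{thm}\label{density}
Let $M$ be a compact connected surface with nonempty boundary and
$\chi(M)<0$.
\begin{itemize}
\item The Wecken property is not generic. The set of $\phi$ for which
  $f_\phi$ is not Wecken has lower density at least
  \[ \frac{1}{4n^2(2n-1)^6}\left(1-\frac1{2n}\right)^{2n-2}. \]
\item For each $b\ge1$ the following property has positive lower
  density: for every invariant $\Gamma$ of index at most $b$, some
  lift of $f_\phi$ to $M_\Gamma$ is not Wecken.
\item For each $\epsilon>0$ there is one finite cover $M_\Gamma$, to
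  which all selfmaps lift, such that the set of $\phi$ for which all
  lifts of $f_\phi$ are Wecken has lower density at least
  $1-\epsilon$.
\end{itemize}
\end{thm}
\begin{proof}
Take $j=b!$ in the definition of $u$ and $w$. Consider the event that
$\phi(d_1)$ and $\phi(d_3)$ begin with $w$, and that no other
$\phi(d)$ begins with $d_2^{-1}$. By Lemma \ref{words} its probability
tends to
\[ \big(2n(2n-1)^{2j+1}\big)^{-2}\left(1-\frac1{2n}\right)^{2n-2}. \]
In this event the empty word is marked. Since $m(\phi)\ge5C(\phi)$ is
generic, Proposition \ref{marked} proves the second statement. The
first is the case $b=1$.

For the third, choose $h\ge2$ so that the property
\[ C(\phi)\le h,\qquad m(\phi)\ge5h \]
has lower density at least $1-\epsilon$, and let $\phi$ have this
property. Let $x\ne x'$ be fixed points of one lift $\tau$ of
$f_\phi|_G$ to $T$. If the segment $[x,x']$ in $T$ contained exactly
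$k\ge1$ whole edges, it would have length less than $k+2$, while
$\tau(x)$ and $\tau(x')$ would be at distance at least
$k(m(\phi)-2h)\ge6k$. So it contains no whole edge. It is not
contained in one edge either, since $\tau$ expands each edge. Hence it
has length less than $2$ and contains exactly one vertex $v$.

The images of $[v,x]$ and $[v,x']$ are geodesics from $\tau(v)$ to $x$
and $x'$ which overlap in length at most $h$. So $\tau([x,x'])$ lies
within $h$ of $[x,x']$, and $\tau$ moves each point of $[x,x']$ by at
most $h+2$ in $T$.

Give the interior of $M$ a complete metric as in Section
\ref{setting}, and let $\ell$ be the greatest length of a petal of $G$
in this metric. By Lemma \ref{radius} there is a $\Gamma$, invariant
under all endomorphisms, for which the injectivity radius over $G$
exceeds $(h+2)\ell$. It does not depend on $\phi$. For any lift $f'$
of $f_\phi$ to $M_\Gamma$, two fixed points in the same class are
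joined by the projection of a segment $[x,x']$ as above, and this path
lies in $\Omega(f',\id)$. By Proposition \ref{criterion}, $f'$ is
Wecken.
\end{proof}

We conclude with iterates. Let $p_n$ be the probability that a
uniformly random function $\A\to\A$ has a fiber which is not an
interval in the cyclic order. Then $p_n>0$ for $n\ge2$, and $p_n\to1$
as $n\to\infty$. Indeed, if all fibers are intervals, the number of
values is at least $2n$ minus the number of adjacent pairs with equal
values. The latter number has expectation $1$, whereas the number of
values divided by $2n$ converges in probability to $1-1/e$.

\begin{thm}\label{iterates}
With lower density at least $p_n$, the map $f=f_\phi$ has the
following property. For every $k\ge2$ the iterate $f^k$ is not Wecken,
and
\[ \MF(f^k)\ge\left(1+\frac1{24nL^2}\right)N(f^k). \]
The difference $\MF(f^k)-N(f^k)$ grows exponentially with $k$.
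\end{thm}
\begin{proof}
Take $L$ large, and let $\phi$ have the generic properties in Lemma
\ref{words}. Suppose also that the function sending $d$ to the first
letter of $\phi(d)$ has a fiber $B$ which is not an interval. All this
holds with probability tending to $p_n$. Let $e$ be the value on $B$,
and choose $d_1,d_3\in B$ and $d_2,d_4\notin B$ in the cyclic order
$d_1,d_2,d_3,d_4$. Take $j=1$, so that $w$ has length $4$.

Write $m_k=m(\phi^k)$ and $C_k=C(\phi^k)$, and let $\bar m_k$ be the
greatest length of the words $\phi^k(d)$. We claim that for all
$k\ge1$,
\begin{equation}\label{estimates}
C_k\le m_k/10,\qquad \bar m_k\le4\sqrt L\,m_k.
\end{equation}
This is clear for $k=1$. Assume it for $k$, and write
$\phi^{k+1}(d)=\phi^k(\phi(d))$. Each letter occurs at least
$\sqrt L/3$ times in $\phi(d)$, so
\begin{equation}\label{growth}
m_{k+1}\ge\frac{\sqrt L}3(\bar m_k-2C_k)\ge\frac{\sqrt L}4\,\bar m_k .
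\end{equation}
Since $\bar m_{k+1}\le L\bar m_k$, the second inequality of
\eqref{estimates} follows for $k+1$. For $d\ne d'$ write $\phi(d)=zy$
and $\phi(d')=zy'$, where $|z|\le C_1$ and $y,y'$ have different first
letters. Then $\phi^k(y)$ and $\phi^k(y')$ have a common prefix of
length at most $C_k$. Left multiplication by $\phi^k(z)$ increases
this by at most $C_1\bar m_k$. Thus
$C_{k+1}\le(1+\log L)\bar m_k$, which by \eqref{growth} is at most
$m_{k+1}/10$ for large $L$. This proves the claim.

Now fix $k\ge1$ and let $\Phi=\phi^{k+1}$. Let $V$ be the word
$\phi^k(e)$ with its last $C_k$ letters removed. For $d\in B$ the word
$\Phi(d)$ begins with $V$. For $d\notin B$ its common prefix with $V$
has length at most $C_k$. So each occurrence of $w$ in $V$ which
starts after the first $C_k$ letters gives a marked prefix for $\Phi$.

This part of $V$ has length at least $4m_k/5$. The word
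$\phi^k(e)=\phi(\phi^{k-1}(e))$ is a concatenation of subwords of the
words $\phi(d)$, each of length at least $L/2-2\log L$. Hence each of
its subwords of length $2\lceil\sqrt L\rceil$ contains a subword of
length $\lceil\sqrt L\rceil$ of some $\phi(d)$, and so contains $w$.
As $m_k\ge L/2$, the number of marked prefixes is at least
$m_k/(3\sqrt L)$ for large $L$. The map $f^{k+1}$ is homotopic to
$f_\Phi$, so Proposition \ref{marked} gives
\[ \MF(f^{k+1})-N(f^{k+1})\ge\frac{m_k}{3\sqrt L}. \]
This is positive, and grows exponentially by \eqref{growth}.

Finally, apart from the vertex, $f_\Phi$ has at most one fixed point
for each letter of the words $\Phi(a_i)$. Therefore
\[ N(f^{k+1})\le1+n\bar m_{k+1}\le2nL\,\bar m_k\le8nL^{3/2}m_k, \]
and the two inequalities together give the result.
\end{proof}

\end{document}
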